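\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}_q}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\DPR}{\mathrm{DPR}}
\newcommand{\Vaff}{V_{\mathrm{aff}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\vac}{\ket{0}}
\newcommand{\tf}{\tilde f}

\title{Triangularity of the canonical basis\\
in the $q$-Fock space of type $A^{(2)}_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Leclerc and Thibon that the
canonical basis of the basic $U_q(A^{(2)}_{2n})$-module has a
unitriangular expansion over $\Z[q]$ in the $q$-Fock space. The proof is
a single induction, with no auxiliary basis and no elimination
algorithm, and it also determines the labels of the basis.
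\end{abstract}

\section{Introduction}

Hayashi's Fock space \cite{H} gives a model of the basic representation
of $U_q(A^{(1)}_{n-1})$ in which vectors are combinations of partitions.
Its crystal graph was found by Misra and Miwa \cite{MM}, and Lascoux,
Leclerc and Thibon \cite{LLT} showed how to expand Kashiwara's canonical
basis \cite{K} in this model. They first build an auxiliary basis of
monomials in the divided powers, read off from the ladders of a Young
diagram, and then correct it by Gaussian elimination. Faster recursions
of the same kind were given by Goodman and Wenzl \cite{GW}.

For the twisted algebra $A^{(2)}_{2n}$, a $q$-Fock space was constructed
by Kashiwara, Miwa, Petersen and Yung \cite{KMPY}. Leclerc and Thibon
\cite{LT} carried the method of \cite{LLT} over to it, with the spin
representations of symmetric groups in view. They deduced that the
coefficients $d_{\lambda\mu}(q)$ of the canonical basis lie in $\Z[q]$,
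are unitriangular for the dominance order, and vanish unless $\lambda$
and $\mu$ have the same bar core \cite[Theorem 4.1]{LT}. Kang and Kwon
\cite{KK} later extended the algorithm to other classical affine types by
means of Young walls \cite{Ka}. The theorem is a basic tool in Fayers'
calculation of the $d_{\lambda\mu}(q)$ for blocks of small weight
\cite{F}.

In this note we prove the theorem directly (Theorem~\ref{TH}). A
partition $\mu$ is truncated along a line of slope $2n+1$, giving a
smaller partition $\nu$, and one divided power is applied to the
canonical basis vector $G(\nu)$. Looking at a single power of $q$ in the
result then shows at once that $\mu$ labels a canonical basis vector,
that this vector is triangular, and that its coefficients are integral.

The vector $f_i^{(k)}G(\nu)$ is not new. The partition $\nu$ is $\mu$
without its outer ladder, and this vector is recommended in \cite{LT} as
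a way of speeding up computations. Likewise, playing bar invariance
against the lowest power of $q$ is the usual way to prove that a
canonical basis is unique, and goes back to Kazhdan and Lusztig
\cite{KL}. Our point is that these two ingredients suffice. We take from
the literature only what is needed to define the $d_{\lambda\mu}(q)$,
namely the Fock space with its crystal basis \cite{KMPY} and Kashiwara's
existence theorem \cite{K}. No result of \cite{LT} or \cite{LLT} is used.

\section{The $q$-wedge representation of $U_q(A^{(2)}_{2n})$}

Fix $n\ge1$ and put $h=2n+1$. Congruences between integers are modulo
$h$. We number the generators $e_i,f_i,t_i$ $(0\le i\le n)$ of
$U=U_q(A^{(2)}_{2n})$ as in \cite{LT}, so that $q_0=q^4$, $q_n=q$, and
$q_i=q^2$ otherwise. As usual $[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$ and
$f_i^{(k)}=f_i^k/([1]_i\cdots[k]_i)$. When $i$ is fixed we write
\[
\theta=\delta_{in},\qquad w=1+\theta .
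\]

Give the arrow $j\to j+1$ $(j\in\Z)$ the unique colour
$i\in\{0,\dots,n\}$ for which $j\equiv n\pm i$. The arrows of colour $i$
form disjoint \emph{$i$-strings} $x\to\cdots\to x+w$, whose origins are
the integers $x\equiv n\pm i$ if $i<n$, and $x\equiv-1$ if $i=n$. Thus
the multiples of $h$ are the midpoints of the $n$-strings, and they lie
on no other string. The $U$-module $\Vaff$ has a $\Q(q)$-basis $u_j$
$(j\in\Z)$. On an $i$-string with origin $x$,
\begin{equation}\label{STRING}
f_i^{(a)}u_x=u_{x+a},\qquad
t_iu_{x+a}=q_i^{\,w-2a}u_{x+a}\quad(0\le a\le w),\qquad
f_iu_{x+w}=0 .
\end{equation}
In particular $f_nu_j=(q+q^{-1})u_{j+1}$ for $j\equiv0$. If $j$ lies on no
$i$-string, then $f_iu_j=0$ and $t_iu_j=u_j$.

Let $\DP_h$ be the set of partitions in which only multiples of $h$ may
be repeated, and let $\DP_h(m)$ consist of those of size $m$. Partitions
are padded with zeros when convenient. The following properties of the
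Fock space $\F$ are established in \cite[Sections 3--5]{KMPY}.
\begin{quote}
(F1) $\F$ is an integrable $U$-module, and there is a linear map
$\Vaff\otimes\F\to\F$, $u\otimes v\mapsto u\wedge v$, which is $U$-linear
for the coproduct with
$\Delta f_i=f_i\otimes t_i+1\otimes f_i$ and $\Delta t_i=t_i\otimes t_i$.

(F2) There is a vector $\vac$ with $u_0\wedge\vac=\vac$ such that the
wedges $\ket\lambda=u_{\lambda_1}\wedge\cdots\wedge u_{\lambda_r}\wedge\vac$,
$\lambda\in\DP_h$, form a basis of weight vectors. One has $e_i\vac=0$,
$f_i\vac=\theta\ket1$ and $t_i\vac=q_i^\theta\vac$.

(F3) Inside any wedge, $u_j\wedge u_j=0$ if $j\not\equiv0$, and
$u_j\wedge u_{j+1}=-q^2\,u_{j+1}\wedge u_j$ if $j\equiv0$.
\end{quote}

We shall need the action of a divided power. The operators
$X=f_i\otimes t_i$ and $Y=1\otimes f_i$ satisfy $YX=q_i^2XY$, so the
$q$-binomial theorem gives
$\Delta f_i^{(k)}=\sum_{a+a'=k}q_i^{aa'}f_i^{(a)}\otimes t_i^af_i^{(a')}$.
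Hence, if $t_iv=q_i^pv$,
\[
f_i^{(k)}(u\wedge v)=\sum_{a+a'=k}q_i^{\,a(p-a')}\,f_i^{(a)}u\wedge f_i^{(a')}v .
\]
Let $\lambda\in\DP_h$ have at most $r$ parts. Define $p_j$ by
$t_iu_{\lambda_j}=q_i^{p_j}u_{\lambda_j}$ for $j\le r$, and put
$p_{r+1}=\theta$. Iterating, we get
\begin{equation}\label{DIV}
f_i^{(k)}\ket\lambda=\sum_a q_i^{N(a)}\,
f_i^{(a_1)}u_{\lambda_1}\wedge\cdots\wedge f_i^{(a_r)}u_{\lambda_r}
\wedge f_i^{(a_{r+1})}\vac ,\qquad
N(a)=\sum_{j<j'}a_j(p_{j'}-a_{j'}),
\end{equation}
where $a=(a_1,\dots,a_{r+1})$ runs over the sequences of nonnegative
integers with sum $k$. Since $f_n^2\vac=u_1\wedge u_1\wedge\vac=0$, a term
can be nonzero only if, entry by entry,
\begin{equation}\label{CAP}
a\le(w,\dots,w,\theta).
\end{equation}

For integer sequences with the same sum, write $\alpha\unrhd\beta$ if
$\alpha_1+\dots+\alpha_j\ge\beta_1+\dots+\beta_j$ for all $j$, and
$\alpha\rhd\beta$ if moreover $\alpha\ne\beta$. The terms of (\ref{DIV})
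are straightened as follows.
\begin{quote}
(S) A nonzero term of index $a$ in (\ref{DIV}) is a
$\Z[q,q^{-1}]$-multiple of one basis vector $\ket\kappa$, and
$\kappa\unrhd\lambda+a$.
\end{quote}
Indeed, by (\ref{STRING}) the term is a $\Z[q,q^{-1}]$-multiple of
$u_{\alpha_1}\wedge\cdots\wedge u_{\alpha_{r+1}}\wedge\vac$, where
$\alpha=\lambda+a$. Suppose that $j<j'$ and $\alpha_j<\alpha_{j'}$. Then
$\lambda_{j'}\le\lambda_j\le\alpha_j<\alpha_{j'}$, and these numbers lie on
one $i$-string. If $\lambda_{j'}=\lambda_j$, then $\lambda_j$ is a multiple
of $h$, hence the midpoint of the string. If $\lambda_{j'}<\lambda_j$, it
is again the midpoint, as a string has at most three points. In both
cases $\alpha_j\equiv0$ and $\alpha_{j'}=\alpha_j+1$. So the second
relation of (F3) is enough to sort $\alpha$ into a partition
$\kappa\unrhd\alpha$, at the cost of a power of $-q^2$. By the first
relation, the result is zero unless $\kappa\in\DP_h$.

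\section{The crystal graph and $h$-regular partitions}

Let $A\subset\Q(q)$ be the ring of functions regular at $q=0$, and let $L$
be the $A$-span of the $\ket\lambda$. By \cite[Section 4]{KMPY}, $L$ and
the classes $\lambda=\ket\lambda+qL$ form a crystal basis of $\F$, on
which the Kashiwara operators obey the tensor product rule. That is,
$\tf_i\emptyset=(1)$ if $i=n$ and $\tf_i\emptyset=0$ otherwise, while for
a nonempty $\lambda=(\lambda_1,\lambda^*)$,
\begin{equation}\label{RULE}
\tf_i\lambda=
\begin{cases}
(\tf_i\lambda_1,\lambda^*)&\text{if }\varepsilon_i(\lambda_1)\ge\varphi_i(\lambda^*),\\
(\lambda_1,\tf_i\lambda^*)&\text{if }\varepsilon_i(\lambda_1)<\varphi_i(\lambda^*).
\end{cases}
\end{equation}
Here $\tf_i$ moves an integer along the $i$-arrow leaving it, and the
right-hand side of the first line is zero if there is no such arrow. The
number of steps one can take backwards (resp.\ forwards) along $i$-arrows
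is denoted by $\varepsilon_i$ (resp.\ $\varphi_i$). Let $\Gamma$ be the set
of partitions that can be reached from $\emptyset$ by the $\tf_i$.

The submodule $U\vac$ is the basic representation $V(\Lambda_n)$. Its bar
involution is the $\Q$-linear map which fixes $\vac$, commutes with the
$f_i$ and exchanges $q$ with $q^{-1}$. Let $V_\Q$ be the
$\Q[q,q^{-1}]$-span of the vectors obtained from $\vac$ by applying
divided powers $f_i^{(k)}$. Kashiwara's theorem \cite{K} states that
$V_\Q$ has a unique $\Q[q,q^{-1}]$-basis of weight vectors $G(\rho)$,
$\rho\in\Gamma$, such that
\begin{quote}
(G1) $G(\rho)-\ket\rho\in qL$, \qquad\qquad (G2) $\overline{G(\rho)}=G(\rho)$.
\end{quote}
This is the canonical basis.

A partition $\lambda\in\DP_h$ is \emph{$h$-regular} (or restricted) if,
for every $j$,
\begin{equation}\label{REG}
\lambda_j-\lambda_{j+1}\le h,\qquad\text{with strict inequality when }
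\lambda_j\equiv0 .
\end{equation}
These partitions form the set $\DPR_h$. All we need to know in advance
about the crystal graph is that
\begin{equation}\label{INCL}
\Gamma\subset\DPR_h .
\end{equation}
To see this, note first from (\ref{RULE}) that $\varphi_i(\rho)\ge1$
whenever an $i$-arrow leaves $\rho_1$ (read as $0$ if $\rho=\emptyset$).
Now let $\lambda$ be $h$-regular, and suppose that $\tf_i$ raises its
$j$th entry. Condition (\ref{REG}) can be lost only at the index $j$, and
only if
\[
\lambda_j-\lambda_{j+1}=h,\qquad\text{or}\qquad
\lambda_j-\lambda_{j+1}=h-1\ \text{ and }\ \lambda_j\equiv-1 .
\]
In either case $\lambda_j\not\equiv0$, so $\lambda_j$ is the origin of its
$i$-string, and an $i$-arrow also leaves $\lambda_{j+1}$. Therefore
$\varepsilon_i(\lambda_j)=0<\varphi_i(\lambda_{j+1},\lambda_{j+2},\dots)$.
By (\ref{RULE}), $\tf_i$ does not raise the $j$th entry after all. This
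proves (\ref{INCL}).

\section{The expansion of the canonical basis}\label{MAIN}

For $\mu\in\DP_h(m)$, let $M_\mu$ be the $\Z[q,q^{-1}]$-span of the
$\ket\lambda$ with $\lambda\in\DP_h(m)$ and $\lambda\rhd\mu$. Our aim is to
prove that
\begin{equation}\label{GOAL}
\mu\in\Gamma\quad\text{and}\quad G(\mu)\in\ket\mu+M_\mu
\qquad\text{for all }\mu\in\DPR_h .
\end{equation}
The induction rests on the following property of truncation.
\begin{quote}
(T) For each nonempty $\mu\in\DPR_h$ there are a smaller $\nu\in\DPR_h$
and a divided power $f_i^{(k)}$ which maps $\ket\nu+M_\nu$ into
$\ket\mu+M_\mu$.
\end{quote}

Let $\mu_l$ be the last nonzero part of $\mu$, and let $i$ be the colour
of the arrow $\mu_l-1\to\mu_l$. By (\ref{REG}) we have $0<\mu_l<h$, so
$\mu_l$ is the end of an $i$-string, with origin $x=\mu_l-w$. If $i=n$
then $\mu_l=1$ and $x=-1$; otherwise $0<x<h$. Put $r=l-\theta$, and define
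$\nu=(\nu_1,\dots,\nu_r)$ by
\begin{equation}\label{TRUNC}
\nu_j=\min\bigl(\mu_j,\;x+(l-j)h\bigr).
\end{equation}
Write $\mu-\nu=b=(b_1,\dots,b_{r+1})$ and $k=b_1+\dots+b_{r+1}$. Then
$b_{r+1}=\theta$ and $b_l=1$, so $k\ge1$.

For $j\le r$, $b_j$ is the positive part of $y_j=\mu_j-x-(l-j)h$. By
(\ref{REG}), $y_1\le\dots\le y_l=w$. When $w=2$ the value $1$ is not
repeated in this sequence, since $y_j=1$ forces $\mu_j\equiv0$. Hence $b$
is bounded by $(w,\dots,w,\theta)$, and
\begin{equation}\label{FULL}
\text{every entry of $b$ after the first nonzero one attains this bound.}
\end{equation}

The partition $\nu$ is $h$-regular. Indeed $0<\nu_r<h$ if $r>0$. For
$j<r$, either $b_{j+1}=0$, and then $b_j=0$ and the pair
$(\mu_j,\mu_{j+1})$ is unchanged; or else $\nu_{j+1}\equiv x\not\equiv0$
and $\nu_{j+1}<\nu_j=\min(\mu_j,\nu_{j+1}+h)$.

Now take $\lambda\unrhd\nu$ in $\DP_h$. It has at most $r$ parts, so
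(\ref{DIV}) applies. Let $a$ index a nonzero term. By (\ref{FULL}), a
partial sum $b_1+\dots+b_j$ is either $0$ or $k$ minus the sum of the
bounds on the later entries. So (\ref{CAP}) gives $a\unrhd b$, and
\[
\lambda+a\unrhd\nu+b=\mu,
\]
with equality only for $\lambda=\nu$ and $a=b$. By (S), all the terms lie
in $M_\mu$ except this one. For this one, observe that if $j\le r$ and
$b_j>0$, then $\nu_j\equiv x$ is the origin of an $i$-string, so that
$f_i^{(b_j)}u_{\nu_j}=u_{\mu_j}$ and $p_j=w$. By (\ref{FULL}) we then have
$b_{j'}=p_{j'}$ for every $j'$ after the first nonzero entry of $b$. Hence
$N(b)=0$ and the term is exactly $\ket\mu$. This proves (T).

For example, let $n=1$ and $\mu=(541)$. Then $i=1$, $\nu=(52)$ and
$b=(0,2,1)$, and (\ref{DIV}) gives
\[
f_1^{(3)}\ket{52}=\ket{541}+q\ket{631}+q^3\ket{64}+q^4\ket{721}+q^5\ket{73}.
\]
Since $G(52)=\ket{52}$, this is $G(541)$, in agreement with
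\cite[Table 1]{LT}. In general further canonical basis vectors appear.
For $\mu=(3321)$, one has $\nu=(332)$ and $f_1G(332)=G(3321)+G(531)$.

We can now prove (\ref{GOAL}), by induction on the size of $\mu$ and, for
a given size, by descending induction on the dominance order. For
$\mu=\emptyset$ we have $G(\mu)=\vac$. Otherwise, take $\nu,i,k$ as in
(T). By induction, $v=f_i^{(k)}G(\nu)$ is a bar-invariant element of
$V_\Q$ lying in $\ket\mu+M_\mu$. Write it as a finite sum
\[
v=\sum_{\rho\in\Gamma}\,\sum_{s\in\Z}\gamma_{\rho,s}\,q^s\,G(\rho),
\qquad\gamma_{\rho,s}\in\Q .
\]
By (G2), $\gamma_{\rho,s}=\gamma_{\rho,-s}$. Discard every term for which
$\gamma_{\rho,s}q^s\ket\rho\in M_\mu$, and call the remaining sum $v'$. A
nonzero discarded term has $\gamma_{\rho,s}\in\Z$ and $\rho\rhd\mu$, and
$\rho$ is $h$-regular by (\ref{INCL}). By induction, such a term lies in
$M_\mu$. Therefore
\[
v'\in\ket\mu+M_\mu ,
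\]
and in particular $v'\ne0$. The remaining terms are still symmetric under
$s\mapsto-s$, so the least exponent $s_0$ among them is at most $0$.

Let $\gamma q^{s_0}G(\rho)$ be any remaining term with this exponent. By
(G1) and the minimality of $s_0$, the coefficient of $q^{s_0}\ket\rho$ in
$v'$ is $\gamma$. So $\gamma q^{s_0}\ket\rho$ is one of the monomials of
$v'$, and it is not in $M_\mu$, since the term was kept. But an element of
$\ket\mu+M_\mu$ has only one monomial outside $M_\mu$, namely $\ket\mu$.
Hence $\rho=\mu$, $\gamma=1$ and $s_0=0$. By symmetry no term with a
positive exponent remains. Thus $\mu\in\Gamma$ and $v'=G(\mu)$, which
proves (\ref{GOAL}).

Together with (\ref{INCL}), this shows that $\Gamma=\DPR_h$. It also shows
that the coordinates of $G(\mu)$ lie in $\Z[q,q^{-1}]$, and hence, by
(G1), in $\Z[q,q^{-1}]\cap A=\Z[q]$.

It remains to consider cores. The $\overline h$-core \cite{Mo} of
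$\lambda\in\DP_h$ is obtained by deleting the repeated parts and then
performing the following moves as long as possible: delete a part equal
to $h$; delete two parts with sum $h$; replace a part $y>h$ by $y-h$, if
$y-h$ is not already a part. None of these operations changes the
integers
\[
c_j=\#\{\text{parts}\equiv j\}-\#\{\text{parts}\equiv-j\}
\qquad(1\le j\le n).
\]
A core has no part divisible by $h$. Its parts in the class of $j$
$(0<j<h)$ form an initial segment of $j,j+h,j+2h,\dots$, and the classes
of $j$ and $h-j$ are not both occupied. The core is therefore determined
by $c_1,\dots,c_n$. On the other hand, by (\ref{STRING}), the eigenvalues
of $t_n$, $t_i$ $(0<i<n)$ and $t_0$ on $\ket\lambda$ are
\[
q^{1-2c_1},\qquad q^{2(c_{n-i}-c_{n-i+1})},\qquad q^{4c_n},
\]
and these determine $c_1,\dots,c_n$. As $G(\mu)$ is a weight vector
containing $\ket\mu$, every $\lambda$ occurring in it has the same core as
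$\mu$.

We have now established the whole of \cite[Theorem 4.1]{LT}, together
with the description of the labels.

\begin{theorem}\label{TH}
The canonical basis of $V(\Lambda_n)\subset\F$ is indexed by $\DPR_h$. If
$\mu$ is an $h$-regular partition of $m$, then
$G(\mu)=\sum_{\lambda\in\DP_h(m)}d_{\lambda\mu}(q)\ket\lambda$, where

{\rm (i)} every $d_{\lambda\mu}(q)$ belongs to $\Z[q]$;

{\rm (ii)} $d_{\mu\mu}(q)=1$, and $d_{\lambda\mu}(q)\ne0$ implies
$\lambda\unrhd\mu$;

{\rm (iii)} $d_{\lambda\mu}(q)\ne0$ implies that the $\overline h$-cores
of $\lambda$ and $\mu$ are equal.
\end{theorem}

\section{Discussion}

The proof in \cite{LT} has five steps, of which the second and third are
left to be adapted from \cite{LLT}.
\begin{enumerate}
\item The connected components of the crystal graph of $\F$ are
determined, in order to identify $\Gamma$.
\item A monomial $A(\mu)$ is attached to the ladder decomposition of each
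$\mu$, and is shown to be unitriangular in $\F$.
\item The $A(\mu)$ are shown to be a basis of $V_\Q$, and the matrix
expressing the $G(\mu)$ in this basis is shown to be unitriangular.
\item The $G(\mu)$ are extracted by elimination in lexicographic order.
\item Weights are compared with cores through a theorem of Morris and
Yaseen \cite{MY}.
\end{enumerate}

Of the second step we have kept the part concerning one ladder. This is
(T), where the formula (\ref{TRUNC}) replaces the filling of the diagram,
and the special residue $n$ enters only through $\theta$. The third and
fourth steps have disappeared. Because $v$ is expanded on a basis already
known to exist, no other spanning set has to be built or inverted, and the
single exponent $s_0$ settles triangularity and integrality together. The
first step shrinks to the inclusion (\ref{INCL}), the reverse inclusion
being a consequence of the induction. For the fifth, only the easy half of
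the theorem of \cite{MY} is needed, and we have checked it directly.

Nothing above requires $h$ to be prime. We have not considered the
specialization $q=1$ or the spin characters studied in the later sections
of \cite{LT}; the present status of the conjecture made there is described
in \cite{F}.

\end{document}
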